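\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\im}{im}
\newcommand{\wh}{\widehat}
\newcommand{\hatotimes}{\,{\wh\otimes}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\p}{\partial}

\begin{document}

\title[Rabinowitz Floer homology and its action filtration]{The Tate property
of Rabinowitz Floer homology via the action filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cieliebak and Oancea that Rabinowitz
Floer homology and cohomology are mutually dual Tate vector spaces, with
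Poincar\'e duality a topological isomorphism compatible with product and
coproduct. The action filtration alone accounts for every part of the Tate
property except the Hausdorff axiom, and that axiom holds because a single
kernel is finite dimensional. The proof needs neither reduced symplectic
homology, nor splittings of bidirected systems, nor the general theory of
$\mathrm{Hom}$ spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $V$ be a Liouville domain and $\bk$ a field. The Rabinowitz Floer homology
and cohomology of $\p V$~\cite{CF09,CFO} are assembled from finite dimensional
$\bk$-vector spaces, one for each bounded action window $(a,b)$:
\begin{align*}
  RFH_*(\p V)&=\colim_{b\to\infty}\lim_{a\to-\infty}RFH_*^{(a,b)},\\
  RFH^*(\p V)&=\colim_{a\to-\infty}\lim_{b\to\infty}RFH^*_{(a,b)}.
\end{align*}
They are related by Poincar\'e duality~\cite{CO-ES,CHO},
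\begin{equation}\label{eq:PD}
  PD:RFH_*(\p V)\stackrel{\simeq}\longrightarrow RFH^{1-*}(\p V).
\end{equation}
In each window cohomology is the dual of homology, but this cannot persist
algebraically for an infinite dimensional limit satisfying~\eqref{eq:PD}.
Cieliebak and Oancea~\cite{CO} discovered that it does persist topologically,
once the windows are declared discrete and the limits and colimits are given
the resulting linear topologies. The purpose of this note is to give a simpler
proof of their results.

{\bf Tate vector spaces.} Recall that a space with a linear topology is
\emph{linearly compact} if it is complete and all its open subspaces have
finite codimension. (For us, complete spaces are Hausdorff.) In the terminology
of~\cite{CO}, a space is \emph{Tate$^\omega$} if some open subspace is linearly
compact, has countable codimension, and has a countable neighborhood basis at
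$0$. The following two statements are~\cite[Theorems~1.1 and~1.2]{CO}.

\begin{theorem}\label{thm:main1}
Let $V$ be any Liouville domain. Then $RFH_*(\p V)$ and $RFH^*(\p V)$ are
Tate$^\omega$, each is the topological dual of the other, and $PD$ is a
topological isomorphism.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $V$ be any Liouville domain. Then the comparison map
$$
  \kappa:\colim_b\lim_a RFH_*^{(a,b)}\longrightarrow
  \lim_a\colim_b RFH_*^{(a,b)}
$$
is a topological isomorphism between Tate$^\omega$ spaces. So is its
counterpart in cohomology.
\end{theorem}

{\bf Product and coproduct.} Let $\hatotimes^*$ and $\hatotimes^!$ be
Beilinson's completed tensor products~\cite{Beilinson}, recalled
in~\S\ref{sec:tensor}. The third statement is~\cite[Theorem~1.3]{CO}.

\begin{theorem}\label{thm:main3}
Let $V$ be any Liouville domain and $A=RFH_*(\p V)$. The pair-of-pants product
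and the secondary coproduct are continuous as maps
$$
  \mu:A\hatotimes^*A\to A,\qquad \lambda:A\to A\hatotimes^!A.
$$
There are canonical topological isomorphisms
$(A\hatotimes^!A)^*=A^*\hatotimes^*A^*$ and
$(A\hatotimes^*A)^*=A^*\hatotimes^!A^*$, and $PD$ carries $\mu$ and $\lambda$
to the topological duals
$$
  \lambda^\vee:A^*\hatotimes^*A^*\to A^*,\qquad
  \mu^\vee:A^*\to A^*\hatotimes^!A^*.
$$
\end{theorem}

{\bf The argument.} Let $U_c\subset A$ consist of the classes that can be
represented below action $c$. By the exact sequence of the action filtration,
$U_c$ is both the image of a linearly compact space and the kernel of a map to
a discrete space. It follows formally that the $U_c$ form a neighborhood basis
and that $\kappa$ is open and onto. What remains is to see that
$\bigcap_cU_c=0$. For this it is enough that, at one level $c$, the classes of
action less than $c$ which die in $A$ form a finite dimensional space. They do,
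because they all come from the symplectic homology $SH_*^{(-\infty,c)}(V)$.

{\bf Relation to earlier work.} In~\cite{CO}, Theorem~\ref{thm:main2} is proved
by passing to reduced symplectic (co)homology and splitting the resulting short
exact sequence of bidirected systems by a double
induction~\cite[Proposition~7.4]{CO}. Duality is then derived from general
results on $\mathrm{Hom}$ and (co)limits~\cite[\S4.1]{CO}.
Theorem~\ref{thm:main3} rests on the theory of ind-linearly compact and
pro-discrete spaces and on an adjunction theorem for bilinear
maps~\cite[\S\S4--5]{CO}. We use none of these. Our Floer theoretic input,
listed as (F1)--(F4) below, concerns bounded action windows only and is
also the input of~\cite{CO}.

Several ingredients are not new. The two descriptions of $U_c$ appear
in~\cite[\S7.1]{CO}, where Theorem~\ref{thm:main2} is used to show that these
subspaces form a neighborhood basis; our point is that one can argue in the
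opposite direction. We also follow~\cite{CO} in using the cohomological
$\kappa$ to obtain duality, and in treating $\mu$ on the source of $\kappa$ and
$\lambda$ on its target. Surjectivity of $\kappa$ for Floer complexes over a
field is due to Cieliebak and Frauenfelder~\cite[Theorem~A]{CF}. The duality
between the two tensor products is due to Esposito and
Penkov~\cite[Proposition~2.3]{EP}, see also~\cite[\S5.6]{CO}. We give direct
proofs of both facts in the form that we need.

{\bf Organization of the paper.} Section~\ref{sec:lin} fixes conventions, and
Section~\ref{sec:tensor} computes the completed tensor squares of a
Tate$^\omega$ space. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in
Section~\ref{sec:RFH}, which is independent of Section~\ref{sec:tensor}. The
heart of the matter is Proposition~\ref{prop:kappa}. Theorem~\ref{thm:main3} is
proved in Section~\ref{sec:prod}.

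\section{Linear topologies}\label{sec:lin}

The material of this section is classical~\cite[Chapter~II]{Lefschetz}. The
field $\bk$ is discrete, and ``subspace'' means linear subspace. A translation
invariant topology on a vector space $X$ is \emph{linear} if the open subspaces
form a neighborhood basis at $0$. We do not require the Hausdorff axiom, since
we shall have to prove it.

The \emph{completion} of $X$ is $\wh X=\lim X/O$, taken over the open subspaces
$O$, and $X$ is \emph{complete} if $X\to\wh X$ is bijective. Open subspaces of
complete spaces are complete. A continuous linear map from $X$ to a complete
space extends uniquely to $\wh X$. The \emph{topological dual} $X^*$ is the
space of continuous functionals, with a neighborhood basis at $0$ given by the
annihilators $K^\perp$ of the linearly compact subspaces $K\subset X$.

An inverse limit of discrete spaces has the kernels of the projections as a
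neighborhood basis. It is complete, and it is linearly compact if the terms are
finite dimensional. Colimits and direct sums are the algebraic ones, a subspace
being open if its preimage in every term is open. (In~\cite{CO} one also
divides a colimit by the closure of $0$. This closure will turn out to vanish,
so the two conventions agree for our purposes.)

\begin{lemma}\label{lem:fd}
(a) If $E_i\to F_i\to G_i$, $i\in\mathbb N$, is an inverse system of exact
sequences of finite dimensional spaces, then
$\lim E_i\to\lim F_i\to\lim G_i$ is exact.

(b) Let $C=\lim F_i$ for an inverse system of finite dimensional spaces. Then
$C^*$ is the discrete space $\colim F_i^*$, and $C$ is the space of all
functionals on $C^*$. The annihilators of the finite dimensional subspaces of
$C^*$ form a neighborhood basis in $C$.
\end{lemma}

Part (b) applies to every linearly compact space $C=\lim C/O$.

\begin{proof}
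(a) The systems of kernels and images are finite dimensional, so they satisfy
the Mittag-Leffler condition and their $\lim^1$
vanishes~\cite[Proposition~3.5.7]{Weibel}.

(b) Since $F_i=F_i^{**}$, the space $C$ consists of all functionals on
$E=\colim F_i^*$. The kernel of $C\to F_i$ is $G_i^\perp$, where $G_i$ is the
image of $F_i^*$ in $E$. The $G_i$ are finite dimensional and exhaust $E$. As
$C/G_i^\perp=G_i^*$, the functionals on $C$ that vanish on $G_i^\perp$ are
exactly the elements of $G_i$. Hence $C^*=E$. It is discrete because
$C^\perp=0$ is open.
\end{proof}

\section{Completed tensor products}\label{sec:tensor}

Following Beilinson~\cite[\S1.1]{Beilinson}, a subspace $Q\subset X\otimes Y$
is called
\begin{itemize}
\item \emph{$!$-open} if it contains $O\otimes Y+X\otimes O'$ for some open
subspaces $O\subset X$ and $O'\subset Y$;
\item \emph{$*$-open} if it contains some $O\otimes O'$, some $x\otimes O'_x$
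for each $x\in X$, and some $O_y\otimes y$ for each $y\in Y$, where
$O,O_y\subset X$ and $O',O'_x\subset Y$ are open subspaces.
\end{itemize}
This defines spaces $X\otimes^!Y$ and $X\otimes^*Y$, with completions
$X\hatotimes^!Y$ and $X\hatotimes^*Y$. In particular,
\begin{equation}\label{eq:shriek}
  X\hatotimes^!Y=\lim_{O,O'}\,(X/O)\otimes(Y/O').
\end{equation}

\subsection{Recognizing the two topologies}

The first lemma is the argument by which the two topologies agree on linearly
compact spaces, cf.~\cite[\S5.4]{CO}.

\begin{lemma}\label{lem:star}
Let $X$ be the union of open linearly compact subspaces
$K_1\subset K_2\subset\cdots$. A subspace $Q\subset X\otimes X$ is $*$-open if
and only if for each $n$ there is an open subspace $U\subset K_n$ with
$U\otimes K_n+K_n\otimes U\subset Q$.
\end{lemma}

\begin{proof}
The condition is sufficient because each $x\in X$ lies in some $K_n$.
Conversely, let $Q$ be $*$-open. Choose an open $O\subset K_n$ with
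$O\otimes O\subset Q$, and write $K_n=O+\mathrm{span}\{x_1,\dots,x_r\}$. Any
sufficiently small open $U\subset O$ satisfies
$U\otimes x_i+x_i\otimes U\subset Q$ for all $i$, and is then as required.
\end{proof}

\begin{lemma}\label{lem:shriek}
Let $X=\lim D_i$ for an inverse sequence of discrete spaces, whose maps need
not be surjective. Then $X\hatotimes^!X=\lim(D_i\otimes D_i)$.
\end{lemma}

\begin{proof}
Let $I_i$ be the image of $X$ in $D_i$. By~\eqref{eq:shriek} we have
$X\hatotimes^!X=\lim(I_i\otimes I_i)$, so we must show that every
$(z_i)\in\lim(D_i\otimes D_i)$ satisfies $z_i\in I_i\otimes I_i$. Let $\varphi$
be a functional on $D_i$, with pullbacks $\varphi_j$ to $D_j$ for $j\ge i$. The
vectors $(1\otimes\varphi_j)z_j$ define an element of $X$, so
$(1\otimes\varphi)z_i\in I_i$. Since $\varphi$ is arbitrary,
$z_i\in I_i\otimes D_i$. By symmetry, $z_i$ lies in
$(I_i\otimes D_i)\cap(D_i\otimes I_i)=I_i\otimes I_i$.
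\end{proof}

\subsection{Duality}

We reduce the duality between $\hatotimes^*$ and $\hatotimes^!$ to the familiar
one between sums and products.

\begin{lemma}\label{lem:sum}
Let $(C_i)$ be a family of linearly compact spaces. Then $X=\bigoplus C_i$ is
complete, and each of $X$ and $Y=\prod C_i^*$ is the topological dual of the
other.
\end{lemma}

\begin{proof}
The sums $\bigoplus O_i$ with $O_i\subset C_i$ open form a neighborhood basis
in $X$, so $\wh X=\lim\bigoplus C_i/O_i$ is a subspace of $\prod C_i$. If a
subspace of $\prod C_i$ projects nontrivially to infinitely many $C_i$, then
for suitable $O_i$ it projects nontrivially to infinitely many $C_i/O_i$. This
is impossible for a line in $\wh X$ and for a linearly compact subspace of $X$,
since both map onto a finite dimensional subspace of $\bigoplus C_i/O_i$. Hence
$X$ is complete, and each linearly compact subspace of $X$ lies in a finite
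subsum. Finite subsums are themselves linearly compact, so the linear bijection
$X^*=Y$ is topological.

A continuous functional on $Y$ involves only finitely many factors, so $Y^*=X$
as vector spaces by Lemma~\ref{lem:fd}(b). A linearly compact subspace of $Y$
has finite dimensional image $G_i$ in each discrete factor $C_i^*$, and thus
lies in the linearly compact space $\prod G_i$. The annihilators
$\bigoplus G_i^\perp$ of such products form a neighborhood basis in $X$, again
by Lemma~\ref{lem:fd}(b).
\end{proof}

\begin{proposition}\label{prop:tensor}
Let $X$ be Tate$^\omega$. The pairing
$\langle\xi\otimes\eta,x\otimes y\rangle=\xi(x)\eta(y)$ extends so that each of
$X\hatotimes^*X$ and $X^*\hatotimes^!X^*$ is the topological dual of the other.
\end{proposition}

\begin{proof}
Write $X=\bigoplus_{m\ge0}X_m$ with $X_0$ open and linearly compact and
$\dim X_m\le1$ for $m\ge1$. The sum is topological because $X_0$ is open. Set
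$K_n=X_0\oplus\dots\oplus X_n$ and $C_{lm}=X_l\hatotimes^!X_m$.
By~\eqref{eq:shriek} and Lemma~\ref{lem:fd}(b), the space $C_{lm}$ is linearly
compact with dual $X_l^*\otimes X_m^*$.

Lemma~\ref{lem:star} says that
$$
  X\otimes^*X=\colim_n\,K_n\otimes^!K_n=\bigoplus_{l,m}X_l\otimes^!X_m.
$$
This space has the same discrete quotients as $\bigoplus C_{lm}$, which is
complete by Lemma~\ref{lem:sum}. Therefore $X\hatotimes^*X=\bigoplus C_{lm}$.
On the other hand, $X^*=\prod X_m^*$ by Lemma~\ref{lem:sum},
so~\eqref{eq:shriek} gives
$$
  X^*\hatotimes^!X^*=\lim_n\prod_{l,m\le n}X_l^*\otimes X_m^*
  =\prod_{l,m}C_{lm}^*.
$$
Now apply Lemma~\ref{lem:sum} to the family $(C_{lm})$.
\end{proof}

\section{The topology of Rabinowitz Floer homology}\label{sec:RFH}

The set of periods of closed Reeb orbits on $\p V$ is closed and nowhere dense.
By Baire's theorem there is a $\tau>0$ none of whose integer multiples is a
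period. We measure action in units of $\tau$, and from now on \emph{all
endpoints $a,b,c$ of action windows are nonzero integers}. By cofinality, this
changes neither the (co)limits nor their topologies. As in~\cite{CO}, each
window is regarded as a single vector space, summed over all degrees.

We use the following facts from Floer theory.

\begin{itemize}
\item[(F1)] The spaces $RFH_*^{(a,b)}$ are finite dimensional and functorial
with respect to increasing $a$ and $b$. The spaces $RFH^*_{(a,b)}$ and their
structure maps are obtained by dualizing. For $a<b<c$ the action filtration
gives an exact sequence
$$
  RFH_*^{(a,b)}\to RFH_*^{(a,c)}\to RFH_*^{(b,c)}.
$$
\item[(F2)] For $a<0<b$, the long exact sequence
of~\cite[Proposition~2.9]{CFO} contains the following exact sequence of finite
dimensional spaces, which is natural in $a$ and $b$:
$$
  SH_*^{(-\infty,b)}(V)\to RFH_*^{(a,b)}\to SH^{1-*}_{(-\infty,-a)}(V).
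$$
\item[(F3)] The map $PD$ is by definition $\colim_b\lim_af^{(a,b)}$, for
isomorphisms $f^{(a,b)}:RFH_*^{(a,b)}\to RFH^{1-*}_{(-b,-a)}$ which are natural
in $a$ and $b$~\cite{CO-ES,CHO}.
\end{itemize}

To treat homology and cohomology at once, we abstract the first two of these.

\begin{definition}
An \emph{admissible system} $H$ is a functor $(a,b)\mapsto H^{(a,b)}$ from
pairs $a<b$, ordered componentwise, to finite dimensional vector spaces, with
the following properties.
\begin{enumerate}
\item[(i)] For $a<b<c$ the sequence $H^{(a,b)}\to H^{(a,c)}\to H^{(b,c)}$ is
exact.
\item[(ii)] For $a<0<b$ there are exact sequences $P_b\to H^{(a,b)}\to Q_a$,
natural in $(a,b)$, where $P$ is a functor of $b$ alone, $Q$ is a functor of
$a$ alone, and both take finite dimensional values.
\end{enumerate}
\end{definition}

The \emph{dual system} $\check H^{(a,b)}=(H^{(-b,-a)})^*$ is again admissible,
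with $\check P_b=Q_{-b}^*$ and $\check Q_a=P_{-a}^*$, and its own dual is $H$.
To an admissible system we attach the spaces
$$
  L_b=\lim_aH^{(a,b)},\qquad D_a=\colim_bH^{(a,b)},\qquad A=\colim_bL_b,
$$
and the canonical continuous maps
$$
  \iota_b:L_b\to A,\qquad \pi_a:A\to D_a,\qquad
  \kappa=(\pi_a):A\to\lim_aD_a.
$$
Here $\pi_a\iota_b$ is the composition $L_b\to H^{(a,b)}\to D_a$ for $a<b$.
Each $L_b$ is linearly compact, and each $D_a$ is discrete of countable
dimension. The objects attached to $\check H$ are denoted $\check L_b$,
$\check D_a$, $\check A$, and so on.

\subsection{Exchanging the two limits}

\begin{proposition}\label{prop:kappa}
For any admissible system, $\kappa$ is a topological isomorphism and $A$ is
Tate$^\omega$. The subspaces $U_b=\im\iota_b$ are open and linearly compact,
exhaust $A$, and form a neighborhood basis at $0$.
\end{proposition}

\begin{proof}
Let $a<b$. We pass to the limit in the lowest endpoint of~(i), using
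Lemma~\ref{lem:fd}(a), or to the colimit in the highest endpoint, or both in
this order. This gives three exact sequences
\begin{equation}\label{eq:exact}
  L_a\to L_b\to H^{(a,b)},\qquad
  H^{(a,b)}\to D_a\to D_b,\qquad
  L_a\to A\to D_a.
\end{equation}
For $a<0$ let $N_a=\ker(L_1\to H^{(a,1)})$. These subspaces form a neighborhood
basis in $L_1$, and they decrease to $0$ as $a\to-\infty$. The first and third
sequences in~\eqref{eq:exact} give
$$
  \iota_1(N_a)=U_a\quad(a<0),\qquad\qquad U_a=\ker\pi_a\quad(\text{all }a).
$$

\emph{Step 1: the topology of $A$ is the one induced by $\kappa$.} Each
$U_a=\ker\pi_a$ is open. If $O\subset A$ is an open subspace, then
$\iota_1^{-1}(O)$ contains some $N_a$, so $O$ contains $U_a$. Thus the kernels
of the $\pi_a$ form a neighborhood basis.

\emph{Step 2: $\kappa$ is injective.} The limit over $a$ of~(ii) is an exact
sequence
$$
  P_1\to L_1\to\lim_aQ_a.
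$$
By naturality in $b$, the second map factors through $\iota_1$. Hence
$\ker\iota_1$ lies in the image of $P_1$ and is finite dimensional. It
therefore meets some $N_c$ trivially. Since $\iota_1$ is injective on $N_c$, we
get
$$
  \ker\kappa=\bigcap_{a\le c}\iota_1(N_a)
  =\iota_1\Bigl(\,\bigcap_{a\le c}N_a\Bigr)=0.
$$

\emph{Step 3: $\kappa$ is surjective.} Let $y=(y_a)\in\lim_aD_a$. The component
$y_{-1}$ comes from some $H^{(-1,b)}$. The second sequence in~\eqref{eq:exact}
shows first that $y_b=0$, and then that $y_a$ lies in
$E_a=\im(H^{(a,b)}\to D_a)$ for every $a<b$. By Lemma~\ref{lem:fd}(a), the
surjections $H^{(a,b)}\to E_a$ induce a surjection $L_b\to\lim_aE_a$. So $y$ is
in the image of $\kappa\iota_b$.

\emph{Step 4: $A$ is Tate$^\omega$.} By Steps 1--3, $\kappa$ is a topological
isomorphism. Hence $A$ is complete, and so is its open subspace $U_b$. For
$a<b$ the quotient $U_b/U_a\cong\pi_a\iota_b(L_b)$ lies in the image of
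$H^{(a,b)}$ and is finite dimensional. Thus $U_b$ is linearly compact, with the
countable neighborhood basis $(U_a)_{a<b}$. Its codimension is countable
because $A/U_b$ embeds into $D_b$. Finally, $\bigcup_bU_b=A$ by the definition
of~$A$.
\end{proof}

\begin{remark}
Property~(ii) enters only in Step 2. Without it, Steps 1 and 3 still identify
$A/\overline{\{0\}}$ with $\lim_aD_a$, but $A$ may fail to be Hausdorff. This
happens for the complex in~\cite[\S1]{CF}, in which for each $n\ge1$ a
generator of action $n$ kills one of action $-n$.
\end{remark}

\subsection{Homology and cohomology are dual}

\begin{proposition}\label{prop:dual}
For any admissible system, each of $A$ and $\check A$ is the topological dual
of the other, by means of the pairing
\begin{equation}\label{eq:pairing}
  \langle\check\iota_{-a}\xi,\iota_bx\rangle=\xi^{(-b,-a)}(x^{(a,b)}),
  \qquad \xi\in\check L_{-a},\ x\in L_b,\ a<b.
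\end{equation}
Here the superscripts denote the components in $\check H^{(-b,-a)}$ and
$H^{(a,b)}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:fd}(b) gives $L_b^*=\colim_a(H^{(a,b)})^*=\check D_{-b}$. A
continuous functional on $A$ is a compatible family of continuous functionals
on the $L_b$, so as vector spaces
$$
  A^*=\lim_bL_b^*=\lim_b\check D_{-b}.
$$
The kernel of the projection to $\check D_{-b}$ is $U_b^\perp$. Each $U_b$ is
linearly compact. Conversely, a linearly compact subspace of $A$ has finite
dimensional image in $A/U_1$ and therefore lies in some $U_b$. So the
$U_b^\perp$ form a neighborhood basis in $A^*$, and the displayed
identification is topological.

By Proposition~\ref{prop:kappa} for $\check H$, the map $\check\kappa$ is now a
topological isomorphism $\check A\to A^*$. By construction it is given
by~\eqref{eq:pairing}. That formula is symmetric in $H$ and $\check H$, so it
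also identifies $A$ with $\check A^*$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
By (F1) and (F2), the system $H^{(a,b)}=RFH_*^{(a,b)}$ is admissible, with dual
$\check H^{(a,b)}=RFH^*_{(-b,-a)}$. Thus $A=RFH_*(\p V)$ and
$\check A=RFH^*(\p V)$. Proposition~\ref{prop:kappa}, applied to $H$ and
$\check H$, proves Theorem~\ref{thm:main2} and shows that both spaces are
Tate$^\omega$. They are mutually dual by Proposition~\ref{prop:dual}. By (F3),
$PD$ is induced by an isomorphism of systems $f:H\to\check H$. Its inverse is
induced by $f^{-1}$, so both maps are continuous.
\end{proof}

\section{Product, coproduct, and Poincar\'e duality}\label{sec:prod}

A \emph{product} and a \emph{coproduct} on an admissible system $H$ are
families of linear maps, natural in $(a,b)$, of the form
\begin{align*}
  \mu^{(a,b)}&:H^{(a,b)}\otimes H^{(a,b)}\to H^{(a+b,2b)}, && 0<b<-a,\\
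  \lambda^{(a,b)}&:H^{(2a,a+b)}\to H^{(a,b)}\otimes H^{(a,b)}, && 0<-a<b.
\end{align*}
Their transposes
$$
  \check\mu^{(a,b)}=(\lambda^{(-b,-a)})^*,\qquad
  \check\lambda^{(a,b)}=(\mu^{(-b,-a)})^*
$$
are a product and a coproduct on $\check H$. Passing to the limit over $a$,
respectively the colimit over $b$, we obtain maps
$$
  \mu_b:L_b\otimes L_b\to L_{2b}\quad(b>0),\qquad
  \lambda_a:D_{2a}\to D_a\otimes D_a\quad(a<0).
$$
Identifying $A$ with $\lim_aD_{2a}$ by Proposition~\ref{prop:kappa}, we then
set
$$
  \mu=\colim_b\mu_b:A\otimes A\to A,\qquad
  \lambda=\lim_a\lambda_a:A\to\lim_a(D_a\otimes D_a).
$$

Our last input is the Poincar\'e duality theorem of Cieliebak, Hingston and
Oancea~\cite{CHO} in bounded action windows. See~\cite[Theorem~4.8]{CHO} and
its counterpart for coproducts, and also~\cite[\S8]{CO}.

\begin{itemize}
\item[(F4)] The pair-of-pants product and the secondary coproduct arise in the
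above way from a product and a coproduct on $H^{(a,b)}=RFH_*^{(a,b)}$. The
isomorphisms in (F3) satisfy
\begin{align*}
  f^{(a+b,2b)}\circ\mu^{(a,b)}
  &=\check\mu^{(a,b)}\circ(f^{(a,b)}\otimes f^{(a,b)}),\\
  (f^{(a,b)}\otimes f^{(a,b)})\circ\lambda^{(a,b)}
  &=\check\lambda^{(a,b)}\circ f^{(2a,a+b)}.
\end{align*}
\end{itemize}
As in~\cite{CO}, we suppress the Koszul signs and the twist of tensor factors
used in~\cite{CHO}. They are the same in every window and do not affect the
passage to the limit.

By Propositions~\ref{prop:kappa} and~\ref{prop:dual}, we may apply
Proposition~\ref{prop:tensor} to both $A$ and $\check A$. This gives
\begin{equation}\label{eq:duals}
  (A\hatotimes^*A)^*=\check A\hatotimes^!\check A,\qquad
  (A\hatotimes^!A)^*=\check A\hatotimes^*\check A.
\end{equation}

\begin{proposition}\label{prop:operations}
A product and a coproduct on an admissible system induce continuous maps
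$\mu:A\hatotimes^*A\to A$ and $\lambda:A\to A\hatotimes^!A$.
Under~\eqref{eq:duals}, their topological duals are $\mu^\vee=\check\lambda$
and $\lambda^\vee=\check\mu$.
\end{proposition}

\begin{proof}
\emph{The product.} Let $0<b<-a$. By~\eqref{eq:exact}, each element of $U_a$
has a representative $x\in L_b$ with $x^{(a,b)}=0$. For any $y\in L_b$, the
components of $\mu_b(x\otimes y)$ and $\mu_b(y\otimes x)$ in $H^{(a+b,2b)}$
then vanish. Hence
$$
  \mu(U_a\otimes U_b+U_b\otimes U_a)\subset\ker\pi_{a+b}=U_{a+b}.
$$
Given $b>0$ and $c$, the right-hand side lies in $U_c$ for $a$ sufficiently
negative. So $\mu^{-1}(U_c)$ is $*$-open by Lemma~\ref{lem:star}. Thus $\mu$ is
continuous on $A\otimes^*A$, and it extends to $A\hatotimes^*A$ because $A$ is
complete.

\emph{The coproduct.} The map $\lambda$ is a limit of maps between discrete
spaces and is therefore continuous. Its target is $A\hatotimes^!A$ by
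Lemma~\ref{lem:shriek}.

\emph{The duals.} For $a<0$, the space $\check L_{-a}=\lim_b(H^{(a,b)})^*$
consists of all functionals on $D_a$. In these terms~\eqref{eq:pairing} reads
$\langle\check\iota_{-a}\xi,x\rangle=\xi(\pi_ax)$ for $x\in A$, and the
definition of $\check\mu$ reads
$\check\mu_{-a}(\xi\otimes\eta)=(\xi\otimes\eta)\circ\lambda_a$. So for
$\zeta=\check\iota_{-a}\xi\otimes\check\iota_{-a}\eta$ we find
$$
  \langle\check\mu\zeta,x\rangle
  =(\xi\otimes\eta)(\lambda_a\pi_{2a}x)
  =\langle\zeta,\lambda x\rangle.
$$
Such tensors $\zeta$ span a dense subspace of $\check A\hatotimes^*\check A$,
and for fixed $x$ the two outer terms are continuous in $\zeta$. They therefore
agree for all $\zeta$, which means that $\check\mu=\lambda^\vee$. Exchanging
$H$ and $\check H$ gives
$\langle\xi,\mu z\rangle=\langle\check\lambda\xi,z\rangle$ for all
$\xi\in\check A$ and $z\in A\hatotimes^*A$, that is, $\check\lambda=\mu^\vee$.
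\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The duals of the tensor squares are given by~\eqref{eq:duals}, and $\mu$ and
$\lambda$ are continuous by Proposition~\ref{prop:operations}. By (F4),
$f:H\to\check H$ is an isomorphism of systems with product and coproduct. The
induced map $PD$ therefore carries $(\mu,\lambda)$ to
$(\check\mu,\check\lambda)$, and by Proposition~\ref{prop:operations} this pair
is $(\lambda^\vee,\mu^\vee)$.
\end{proof}

\end{document}
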